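# Quantum simulation of lattice Schwinger models to arbitrary accuracy in a globally driven chain of trapped ions

Claude

*Autonomous unpublished manuscript*

## Abstract

We show how a globally driven ion chain can realize the U(1) quantum link model for any link spin $S$, as well as the truncated Kogut–Susskind model, with no residual error from long-range interactions. The Gauss law is imposed by a drive with a flat-topped spectrum. The Ising interaction that provides the frequency selectivity is then undone exactly, by switching from radial to axial phonons. The waveform needs only coarse bounds on the Ising couplings. For Ising strength $V$ and a target model with local energy scale $\lambda$, we prove that the error of local observables decreases as $\exp[-c\ln^2(V/\lambda)]$, independently of the number of ions. A pulsed version is analyzed with thermal phonons included. It reaches accuracy $\epsilon$ at simulated time $t$ in a laboratory time $\lambda t\,\exp[O(\sqrt{\ln(\lambda t/\epsilon)})]$.

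## I. Introduction

Trapped ions are now an established platform for lattice gauge theories. Hauke, Marcos, Dalmonte and Zoller [1] proposed an analog simulator of the $S=1/2$ quantum link model (QLM), in which an Ising penalty of strength $V$ enforces the Gauss law and a hopping $J\ll V$ arises in second order. The penalty, however, comes with dipolar tails as large as $V/8$. The scheme is therefore confined to $V/8\lesssim J\ll V$, and no choice of parameters sends its error to zero. The tails also produce signatures of a phase that the QLM does not have.

Later analog proposals improve on this in different ways. Yang *et al.* [2] raised the energy scale, with systematic deviations that grow with the ion number. Davoudi *et al.* [3] used individually addressed, numerically optimized multi-tone beams. Andrade *et al.* [4] generated three-spin terms directly, subject to contamination from the other modes in longer chains. Digital experiments [5,6] rely on individually addressed gates. On the analytical side, Van Damme *et al.* [7] showed that an ideal short-range penalty gives a size-independent error of order $t^2/V$. To our knowledge, no ion scheme for these models with global controls has been shown to converge uniformly in the chain length.

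This article gives such a scheme, with three properties.

- *(i)* It works for every $S$, using one ion of $2S+1$ levels per link and none for the matter fields.
- *(ii)* Its error falls faster than any power of $\lambda/V$, although the tails remain a fixed fraction of $V$ and are not calibrated.
- *(iii)* A pulsed version retains its accuracy when the phonons are treated explicitly.

Several ingredients are known. Eliminating the matter fields gives a constrained spin chain [8,9]. Ising shifts make spin flips conditional on other spins [8,10], and band-selective pulses are standard in magnetic resonance [11]. Field gradients can filter out long-range couplings [12], and many-body echoes are used in Rydberg arrays [13]. Ionic Ising couplings have been reversed for a single mode [14] and, in simulations, with optimized waveforms [15]. What is new here is the combination of a flat filter with an exact reversal, which makes the engineered Hamiltonian independent of the couplings, and the resulting error bounds.

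Section II writes the gauge theory in terms of level parities. Section III constructs the drive, and Sec. IV proves the error bound. Section V includes the phonons. Section VI discusses experimental limitations, and Sec. VII concludes.

## II. One-dimensional U(1) lattice gauge theories as constrained spin chains

Consider sites $i=1,\dots,N$ and links $i=0,\dots,N$, where link $i$ lies to the right of site $i$. The boundary fluxes $E_0$ and $E_N$ are fixed. The Hamiltonian is

$$
\tilde H=-\frac J2\sum_{i=1}^{N-1}\big(\psi_i^\dagger U_i\psi_{i+1}+\text{h.c.}\big)+m\sum_i(-1)^i\psi_i^\dagger\psi_i+\frac{g^2}{2}\sum_iE_i^2 . \tag{1}
$$

Here $E_i\in\{-S,\dots,S\}$ and $U_i|E\rangle=u_{E+S}|E+1\rangle$. The QLM has $u_a=\sqrt{(a+1)(2S-a)}$, and the truncated Kogut–Susskind model has $u_a=1$ for $0\le a<2S$. In both cases $u_a=u_{2S-1-a}$. Physical states obey the Gauss law

$$
\psi_i^\dagger\psi_i=E_i-E_{i-1}+\tfrac12[1-(-1)^i].
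$$

### A. Mapping to a spin model

Following Refs. [8,9], we keep only the links. Ion $i$ stores the level $a_i=S-(-1)^iE_i\in\{0,\dots,2S\}$. By the Gauss law,

$$
\nu_i=2S-a_{i-1}-a_i
$$

equals $\psi_i^\dagger\psi_i$ on even sites and $1-\psi_i^\dagger\psi_i$ on odd sites. The physical subspace is thus spanned by the configurations with all $\nu_i\in\{0,1\}$. The hopping term raises $a_i$ precisely when $\nu_i=\nu_{i+1}=1$, and its conjugate does the reverse. No Jordan–Wigner signs arise on an open chain.

Since $\nu_i$ is 0 or 1, it is fixed by level parities. With $Z_i=(-1)^{a_i}$ and $\sigma=(-1)^{2S}$, physical states have $\nu_i=(1-\sigma Z_{i-1}Z_i)/2$. Define

$$
L_i=\sum_{a=0}^{2S-1}u_a|a+1\rangle\langle a|_i,\qquad P_i=\tfrac14(1-\sigma Z_{i-1}Z_i)(1-\sigma Z_iZ_{i+1}).
$$

Our target is

$$
H=-\frac J2\sum_{i=1}^{N-1}(L_iP_i+\text{h.c.})+H_d,\qquad H_d=\sum_{i=1}^{N-1}d_i, \tag{2}
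$$

with $d_i=\tfrac{g^2}{2}(a_i-S)^2-2ma_i$.

This Hamiltonian preserves the physical subspace. The term $L_iP_i$ takes $\nu_i,\nu_{i+1}$ from 1 to 0. Its conjugate raises both by one and requires the results to be odd, so it takes them from 0 to 1. On the physical subspace, $H$ equals $\tilde H$ up to a constant. We write $u=\max_a u_a$ and define the local energy scale

$$
\lambda=|J|u+\max_i\|d_i\| .
$$

## III. Microscopic model

### A. Effective spin–spin interactions

We set $\hbar$ and the ion mass to one. The radial and axial dynamical matrices of a linear crystal are

$$
K_x=\omega_x^2-Q,\qquad K_z=\omega_z^2+2Q .
$$

Here $Q_{ij}=-e^2/(4\pi\varepsilon_0|z_i^0-z_j^0|^3)$ for $i\ne j$, with equilibrium positions $z^0_i$, and the rows of $Q$ sum to zero. A global, off-resonant radial force $FZ_j\cos\mu t$ generates the Ising couplings [16]

$$
V_{ij}=-\tfrac12F^2\big[(K_x-\mu^2)^{-1}\big]_{ij}. \tag{3}
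$$

As in Ref. [1], we first treat this description as exact. Section V removes that assumption.

Axial and radial couplings are known to have opposite signs [16]. They can in fact be made exactly opposite. Choose the axial frequency $\mu'$ by

$$
\mu'^2=2\omega_x^2+\omega_z^2-2\mu^2,\qquad\text{so that}\qquad K_z-\mu'^2=-2(K_x-\mu^2). \tag{4}
$$

An axial force $\sqrt2FZ_j\cos\mu't$ then gives $-V_{ij}$ for every pair, for any $N$ and any equilibrium positions. We therefore have both signs of

$$
W=\sigma\sum_{i<j}V_{ij}Z_iZ_j .
$$

Write $v_i^\pm=V_{i,i\pm1}$ and $r_i=\sum_{|j-i|\ge2}|V_{ij}|$. We use only the following property of the couplings.

**Condition A.** There are known numbers $0\le y_-<y_+\le Y$ such that

$$
2(v_i^-+v_i^+-r_i)\ge y_+,\qquad 2(|v_i^--v_i^+|+r_i)\le y_-,\qquad 2\sum_j|i-j|\,|V_{ij}|\le Y .
$$

The first two inequalities are required for $1\le i\le N-1$, and the third for all $i$. We set $\gamma=(y_+-y_-)/2$.

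For $V_{ij}=V/|i-j|^\alpha$ one can take $\gamma=[6-4\zeta(\alpha)]V$. This is positive for $\alpha\ge2.2$, and exceeds $1.19V$ in the dipolar case of Ref. [1]. For dipolar couplings with arbitrary spacings in $[d,\rho d]$, and $V$ the coupling at distance $d$, one can take $\gamma=(3\rho^{-3}-1.81)V$. The spacings may thus vary by 18%.

Condition A also holds for the full expression (3). For equal spacing, write $Q_{ij}=-c_0/|i-j|^3$ and $c_*=2\zeta(3)c_0$. The matrix $B_0=c_*-Q$ has nonnegative entries and row sums $c_*$. With $\Delta=\omega_x^2-c_*-\mu^2$,

$$
(K_x-\mu^2)^{-1}=\sum_{n\ge0}\frac{(-B_0)^n}{\Delta^{n+1}} .
$$

The term $n=1$ gives dipolar couplings with $V=F^2c_0/(2\Delta^2)$. The terms $n\ge2$ add at most $Vc_*^2/[c_0(\Delta-c_*)]$ to any absolute row sum. The triangle inequality gives $\sum_j|i-j|(B_0^n)_{ij}\le 2\zeta(2)c_0\,nc_*^{n-1}$. For $\Delta\ge25c_0$ and every $N$, Condition A therefore holds with

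$$
y_-=1.32V,\qquad y_+=2.68V,\qquad Y=8.1V. \tag{5}
$$

### B. Engineering the Gauss law

Since $L_i$ flips $Z_i$,

$$
e^{iW\phi}L_ie^{-iW\phi}=L_ie^{iy_i\phi},\qquad y_i=-2\sigma Z_i\sum_{j\ne i}V_{ij}Z_j . \tag{6}
$$

If $P_i=1$, the two neighbors contribute $2(v_i^-+v_i^+)$ to $y_i$. Otherwise they contribute at most $2|v_i^--v_i^+|$. All other ions contribute at most $2r_i$ in modulus. Hence

$$
P_i=1\ \Rightarrow\ y_i\in I_1=[y_+,Y],\qquad P_i=0\ \Rightarrow\ y_i\in I_0=[-Y,y_-]. \tag{7}
$$

The tails broaden each line into a band, but the two bands stay apart. Any function equal to 1 on $I_1$ and 0 on $I_0$ returns exactly $P_i$ when evaluated at $y_i$.

We approximate such a function by

$$
\chi(y)=\int_{-\tau}^{\tau}f(\phi)e^{iy\phi}d\phi,\qquad f(\phi)=e^{-iy_c\phi}\,\frac{\sin w\phi}{\pi\phi}\,e^{-\gamma\phi^2/2\tau}, \tag{8}
$$

with $y_c=(Y+y_+)/2$ and $w=(Y-y_-)/2$. Let $\Lambda=\gamma\tau$.

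**Lemma 1.** For $\Lambda\ge1$ and $y\in I_0\cup I_1$,

$$
|\chi(y)-\mathbf 1_{I_1}(y)|\le2e^{-\Lambda/2},\qquad|\chi'(y)|\le2\gamma^{-1}\sqrt\Lambda\,e^{-\Lambda/2}.
$$

*Proof.* Extending the integral to the real line gives a function $\chi_\infty$. It is the indicator of $[y_+-\gamma,\,Y+\gamma]$, convolved with a normalized Gaussian of variance $\gamma/\tau$. Both bands lie at least $\gamma$ from both edges of this interval. Thus $|\chi_\infty-\mathbf 1_{I_1}|\le e^{-\Lambda/2}$ and $|\chi_\infty'|\le\gamma^{-1}\sqrt{\Lambda/2\pi}\,e^{-\Lambda/2}$ on the bands. Since $|f|\le e^{-\gamma\phi^2/2\tau}/(\pi|\phi|)$, the region $|\phi|>\tau$ contributes at most $2e^{-\Lambda/2}/(\pi\Lambda)$ to $\chi_\infty$ and $2e^{-\Lambda/2}/(\pi\gamma)$ to its derivative. ∎

### C. Engineering the system dynamics

In one *sweep*, a parameter $\phi(t)$ moves at unit speed along the path $0\to-\tau\to\tau\to-\tau\to0$. The Ising Hamiltonian is $\dot\phi W=\pm W$. During the two middle legs we add the global drive

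$$
\theta\Big[\frac{H_d}{4\tau}-\frac J4\sum_{i=1}^{N-1}\big(f(\phi)L_i+\text{h.c.}\big)\Big], \tag{9}
$$

where $\theta$ is a real weight. The two end ions hold the boundary fluxes and are left out of the drive.

The frame defined by $e^{iW\phi(t)}$ coincides with the laboratory frame at both ends of the sweep. In this frame the Ising term disappears. The Hamiltonian is $\theta A(\phi)$ on the middle legs and zero otherwise, where

$$
A(\phi)=\frac{H_d}{4\tau}-\frac J4\sum_i\big(f(\phi)L_ie^{iy_i\phi}+\text{h.c.}\big).
$$

Its time integral over the sweep is

$$
\bar H=H_d-\frac J2\sum_i\big(L_i\,\chi(y_i)+\text{h.c.}\big). \tag{10}
$$

By Eq. (7) and Lemma 1, this is the target (2) up to terms exponentially small in $\Lambda$. Both steps are needed. The echo removes the tails from the energy, and the flat filter removes them from the transition amplitudes.

Let $\Phi_1(\theta)$ be the unitary of one sweep. The driven part is symmetric in time, so $\Phi_1(-\theta)=\Phi_1(\theta)^{-1}$. Higher orders follow from Suzuki's recursion [17],

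$$
\Phi_k(\theta)=\Phi_{k-1}(p\theta)^2\,\Phi_{k-1}\big((1-4p)\theta\big)\,\Phi_{k-1}(p\theta)^2,\qquad p=\big(4-4^{1/(2k-1)}\big)^{-1}.
$$

Each $\Phi_k$ inherits the symmetry, so $\ln\Phi_k$ is odd in $\theta$. The choice of $p$ cancels the term of order $\theta^{2k-1}$ in $\ln\Phi_k$. By induction,

$$
\Phi_k(\theta)=e^{-i\theta\bar H}+O(\theta^{2k+1}). \tag{11}
$$

Thus $\Phi_k(\theta)$ consists of $M=5^{k-1}$ sweeps with weights $\beta_l\theta$, where $|\beta_l|\le1$ and $\sum_l\beta_l=1$. It takes the time $T=6\tau M$. One *cycle* of the simulator is $\Phi_k(T)$, so simulated time and laboratory time agree.

## IV. Error analysis

The remainder in Eq. (11) grows with $N$ in operator norm. We now show that its effect on local observables does not. In this section, $C$ and $c$ denote positive constants that depend only on $Y/\gamma$ and may change from line to line.

**Theorem 1.** Assume Condition A. There is a constant $C_1$, depending only on $Y/\gamma$, with the following property. Let $k\ge1$ and $\Lambda\ge1$ satisfy

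$$
q:=C_1\,25^k\Lambda^5\,\lambda/\gamma\le\tfrac12 .
$$

Then for all $N$ and $S$, every operator $O$ on $\ell$ consecutive ions, and all $t=nT$,

$$
\big\|\Phi_k(T)^{-n}\,O\,\Phi_k(T)^n-e^{iHt}Oe^{-iHt}\big\|\le C\|O\|\,\lambda t\,(\ell+\lambda t)\,\big(e^{-\Lambda/3}+q^{2k}\big). \tag{12}
$$

In particular, for sufficiently large $\gamma/\lambda$, one can choose $k$ and $\Lambda$ so that $\lambda T\le1$ and the error is at most

$$
C\|O\|\,\lambda t\,(\ell+\lambda t)\,e^{-c\ln^2(\gamma/\lambda)}. \tag{13}
$$

For a physical initial state, taking $O$ to be the projector onto $\nu_i\notin\{0,1\}$ bounds the violation of the Gauss law by the same expression. The proof occupies the next three subsections.

### A. Locality of a cycle

We use the local norms of Ref. [18]. For an operator with a chosen decomposition $B=\sum_XB_X$ into terms supported on sets $X$, not necessarily connected, let

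$$
\|B\|_\kappa=\max_j\sum_{X\ni j}e^{\kappa|X|}\|B_X\| .
$$

If $O$ is supported on $X$, then

$$
\|[B,O]\|\le2|X|\,\|B\|_0\,\|O\| . \tag{14}
$$

**Lemma 2.** Let $\mathcal U$ be generated by $\theta\tilde A(t)$, where $\int\|\tilde A(t)\|_\kappa dt\le a$. Then $\mathcal UB\,\mathcal U^\dagger=\sum_n\theta^nB_n$ with $\|B_n\|_0\le(4a/\kappa)^n\|B\|_\kappa$.

*Proof.* Only overlapping terms contribute to a commutator. Using $|X|\le e^{\eta|X|}/(e\eta)$, we get

$$
\|[B',B]\|_{\kappa'}\le\frac{4}{e\eta}\,\|B'\|_{\kappa'+\eta}\,\|B\|_{\kappa'+\eta}
$$

for $\kappa'\ge0$ and $\eta>0$. Apply this $n$ times, with $\eta=\kappa/n$, to the $n$th term of the Dyson series. Time ordering contributes $1/n!$, and $(4na/e\kappa)^n/n!\le(4a/\kappa)^n$. ∎

To estimate $a$ for a cycle, set $R=\lceil Y\tau\rceil$ and $\kappa=1/(2R+1)$. The phase $e^{iy_i\phi}$ is a product over $j$ of the factors $\exp(-2i\sigma\phi V_{ij}Z_iZ_j)$. We keep the factors with $|j-i|\le R$ together. Each remaining factor is $1+w_{ij}$ with $\|w_{ij}\|\le b_{ij}:=2\tau|V_{ij}|$. Condition A gives $\sum_{j:|j-i|>R}b_{ij}\le1$.

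Expand the product in the $w_{ij}$. The terms of $L_ie^{iy_i\phi}$ then have total weighted norm at most

$$
u\,e\prod_{j:|j-i|>R}(1+e^\kappa b_{ij})\le u\,e\,\exp(e^{1/3})\le11u .
$$

Those that contain a given distant ion $j$ contribute at most $11u\,e^\kappa b_{ij}$. Summing over $i$,

$$
\Big\|\sum_iL_ie^{iy_i\phi}\Big\|_\kappa\le11u\,(2R+1+e^\kappa)\le\frac{22u}{\kappa}.
$$

We have $1/\kappa\le C\Lambda$ and $\int_{-\tau}^\tau|f|\le2w\tau/\pi\le C\Lambda$. Let $\tilde A(t)$ equal $\beta_lA(\phi(t))$ on the middle legs of sweep $l$, and zero otherwise. Then

$$
a\le CM\Lambda^2\lambda,\qquad q_0:=\frac{4aT}{\kappa}\le CM^2\Lambda^4\frac{\lambda}{\gamma}. \tag{15}
$$

We fix $C_1\ge6$ large enough that $3\Lambda q_0\le q$.

### B. Composition and filter errors

Regard $\theta$ as a time variable, with the Hermitian generator

$$
G(\theta)=i\,\Phi_k'(\theta)\Phi_k(\theta)^{-1}=\int_0^T\mathcal U(T,t)\,\tilde A(t)\,\mathcal U(T,t)^\dagger\,dt .
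$$

Here $\mathcal U$ is generated by $\theta\tilde A$. By Lemma 2, $G=\sum_n\theta^nG_n$ with $\|G_n\|_0\le a(4a/\kappa)^n$. Equation (11) shows that, as operators, $G_0=\bar H$ and $G_1=\dots=G_{2k-1}=0$. For $0\le\theta\le T$, the remaining terms give

$$
\|G(\theta)-\bar H\|_0\le2aq_0^{2k}\le C\lambda\,(3\Lambda q_0)^{2k}\le C\lambda q^{2k}. \tag{16}
$$

Next we compare $\bar H$ with $H$. Their difference is $-\frac J2\sum_i(D_i+D_i^\dagger)$, where $D_i=L_i[\chi(y_i)-P_i]$. Let $O$ be supported on an interval $X$.

At most $|X|+2$ indices $i$ lie within distance one of $X$. For these, Lemma 1 gives $\|[D_i,O]\|\le4u\,e^{-\Lambda/2}\|O\|$.

For any other $i$, let $y_i'$ be $y_i$ with the terms $j\in X$ deleted. Only tail terms are removed, so in every configuration $y_i'$ lies in the same band as $y_i$. The operators $L_i$, $P_i$ and $y_i'$ all commute with $O$. The mean value theorem on that band gives

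$$
\|[D_i,O]\|\le2u\|O\|\,\|\chi(y_i)-\chi(y_i')\|\le4u\|O\|\sup_{I_0\cup I_1}|\chi'|\,\sum_{j\in X}|V_{ij}| .
$$

We sum over $i$, use Lemma 1, and combine the result with Eqs. (14) and (16). This yields

$$
\|[G(\theta)-H,O]\|\le C\lambda\,|X|\,\|O\|\,\big(e^{-\Lambda/3}+q^{2k}\big). \tag{17}
$$

### C. Accumulation over time

The terms of the *target* Hamiltonian act on three consecutive ions and have norm at most $2\lambda$. The Lieb–Robinson bound [19] therefore applies to $O(t)=e^{iHt}Oe^{-iHt}$. It states that $O(t)$ is within $C\ell\|O\|e^{C\lambda t-r}$ of an operator of norm at most $\|O\|$ supported within distance $r$ of the support of $O$. Telescoping in $r$, starting at $r=\lceil C\lambda t+\ln\ell\rceil$, gives

$$
O(t)=\sum_rO_r,\qquad\sum_r|X_r|\,\|O_r\|\le C(\ell+\lambda t)\|O\|, \tag{18}
$$

where $O_r$ is supported on an interval $X_r$.

For any operator $O'$, differentiating $\Phi_k(\theta)^\dagger O'(T-\theta)\Phi_k(\theta)$ gives

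$$
\|\Phi_k(T)^\dagger O'\Phi_k(T)-O'(T)\|\le\int_0^T\|[G(\theta)-H,\,O'(T-\theta)]\|\,d\theta .
$$

Take $O'=O(jT)$, apply Eqs. (17) and (18), and sum over $j=0,\dots,n-1$. This proves Eq. (12).

Finally, put $\mathcal L=\ln(\gamma/\lambda)$, $\Lambda=\mathcal L^2$ and $k=\lfloor\mathcal L/(4\ln25)\rfloor$. For large $\mathcal L$,

$$
q\le C_1\mathcal L^{10}e^{-3\mathcal L/4}\le e^{-\mathcal L/2}.
$$

Hence $q^{2k}\le e^{-c\mathcal L^2}$ and $\lambda T\le q$, which proves Eq. (13). ∎

## V. Pulsed implementation including phonons

We now replace the Ising description by the spin–phonon Hamiltonian

$$
H_{\rm sp}=H_{\rm ph}-\sum_jZ_j\big[F_x(t)\,x_j+F_z(t)\,z_j\big], \tag{19}
$$

where $H_{\rm ph}$ is harmonic with dynamical matrices $K_x$ and $K_z$. The ions are equally spaced, with $\omega_x^2>26c_0+c_*$ and $\omega_z>0$. The phonons start in a thermal state. Between force pulses we allow global carrier pulses, which do not couple to the motion. Constants may now depend on $c_0$, $\omega_x$, $\omega_z$ and the temperature, and laboratory time is measured in fixed trap units.

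**Theorem 2.** Let $\lambda t\ge1$, $0<\epsilon\le1/2$ and $\ell\ge1$. There is a sequence of global pulses, independent of $N$, that reproduces $\langle e^{iHt}Oe^{-iHt}\rangle$ to within $\epsilon\|O\|$. This holds for every initial spin state and every $O$ on $\ell$ consecutive ions. The forces are bounded independently of $t$ and $\epsilon$, and the duration is

$$
t_{\rm lab}\le\lambda t\,\exp\!\big[C\sqrt{\ln(\ell\lambda t/\epsilon)}\big].
$$

We prove this in three steps.

### A. Discrete sweeps

Let $\phi$ move in steps $\delta$, with $\delta Y=\pi/2$ and $\tau=n_0\delta$. On each middle leg, apply at every point $\phi=l\delta$, $|l|\le n_0$, the single-ion unitary generated by Eq. (9) over a time $\delta$. The weight $1/4\tau$ of $H_d$ is replaced by $1/[2\delta(2n_0+1)]$.

The sweep is still symmetric, and the integral in Eq. (8) becomes a Riemann sum. By Poisson summation, the untruncated sum equals $\sum_n\chi_\infty(y+4nY)$. For $|y|\le Y$ and $n\neq0$, the argument lies at least $3|n|\gamma$ from $[y_+-\gamma,Y+\gamma]$. These terms therefore add at most $Ce^{-\Lambda/2}$ to $\chi$ and $C\gamma^{-1}\sqrt\Lambda\,e^{-\Lambda/2}$ to $\chi'$. The truncated tails are bounded by the same integrals as in Lemma 1.

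Lemma 1 thus holds with other constants, and so does Theorem 1. It remains to implement $e^{\pm i\delta W}$.

### B. Force pulses

For a single force pulse the Magnus series terminates. In the interaction picture of $H_{\rm ph}$, a radial pulse produces

$$
e^{i\sum_jZ_j\xi_j}\,e^{iZ^{\mathsf T}\Theta Z},\qquad\xi_j=\int F(t)\,x_j(t)\,dt,\qquad\Theta=\frac12\iint_{t>t'}F(t)F(t')\,s(t-t')\,dt\,dt',
$$

with $s(t)=\sin(\sqrt{K}\,t)/\sqrt{K}$ and $K=K_x$. The axial case is analogous. If the Fourier transform $\hat F$ is smooth and its support avoids all mode frequencies, then $\xi_j=0$ and

$$
\Theta=\frac1{2\pi}\int_0^\infty|\hat F(\mu)|^2\,(K-\mu^2)^{-1}d\mu .
$$

Choose $\hat F_x$ real and even, and let it be a bump of the form $\exp[-1/(1-x^2)]$ inside the range $25c_0\le\Delta\le26c_0$. With $\mu'$ given by Eq. (4), define

$$
\hat F_z(\mu')=\big|2\,d\mu/d\mu'\big|^{1/2}\,\hat F_x(\mu).
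$$

Equation (4) then gives $\Theta_z=-\Theta_x$ exactly. The couplings $\delta V_{ij}=-2(\Theta_x)_{ij}$ are a positive average of couplings of the form (3), so they satisfy Condition A with the ratios (5). We normalize the amplitude so that $\delta Y=\pi/2$. The two pulses then implement $e^{-i\delta W}$ and $e^{i\delta W}$, up to phases.

Both spectra are compactly supported and of Gevrey class 2, a class preserved by analytic changes of variable and by analytic factors. The pulses therefore decay as $e^{-c\sqrt{|t|}}$. We cut them off at $|t|=t_p$, and set

$$
\epsilon_p=\int_{|t|>t_p}(1+|t|)\big(|F_x|+|F_z|\big)dt\le Ce^{-c\sqrt{t_p}} .
$$

### C. Residual spin–phonon coupling

We first show that $s(t)$ has absolute row sums at most $C(1+|t|)$. Let $\mathsf D=\mathrm{diag}(0,\dots,N)$. The Schur test gives $\|[\mathsf D,K]\|\le4\zeta(2)c_0$. The commutator $\mathsf X=[\mathsf D,\sqrt K]$ solves $\sqrt K\,\mathsf X+\mathsf X\sqrt K=[\mathsf D,K]$. Since $K$ is bounded below by a positive constant, $\|\mathsf X\|\le C$, and hence $\|[\mathsf D,s(t)]\|\le C(1+|t|)$. The Cauchy–Schwarz inequality with weights $1+(i-j)^2$ gives

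$$
\sum_j|s_{ij}(t)|\le2\big(\|s(t)\|+\|[\mathsf D,s(t)]\|\big)\le C(1+|t|). \tag{20}
$$

A truncated pulse equals the ideal one times $e^{i\mathcal B}$, where

$$
\mathcal B=\sum_jZ_j\xi_j+Z^{\mathsf T}\Theta^{\rm err}Z .
$$

By Eq. (20), $\Theta^{\rm err}$ has absolute row sums at most $C\epsilon_p$. Because the full integral defining $\xi_j$ vanishes, the truncated $\xi_j$ is minus the integral over $|t|>t_p$. In the stationary thermal state, therefore, $\langle\xi_j^2\rangle^{1/2}\le C\epsilon_p$.

Spin unitaries commute with $\xi_j$. Each factor $e^{i\mathcal B'}$ shifts it by an operator of norm at most

$$
\sum_k|[\xi_j,\xi_k']|\le C\epsilon_p^2(1+t_{\rm lab}),
$$

where we used Eq. (20) and $[x_j(t),x_k(t')]=-is_{jk}(t-t')$. Suppose there are $n_p$ force pulses, with $n_p(1+t_{\rm lab})\epsilon_p\le1$. Then $\langle\xi_j^2\rangle^{1/2}\le C\epsilon_p$ throughout the evolution. For any spin operator $\tilde O$ it follows that

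$$
|\langle[\mathcal B,\tilde O]\rangle|\le C\epsilon_p\sum_j\|[Z_j,\tilde O]\| . \tag{21}
$$

We telescope over cycles as in Sec. IV C, and remove the factors $e^{i\mathcal B}$ within each cycle one at a time. Each removal costs at most the right-hand side of Eq. (21), with $\tilde O=\mathcal U^\dagger O(jT)\,\mathcal U$. Here $\mathcal U$ is the ideal remainder of the cycle.

The change of frame commutes with $Z_j$, so we may apply Lemma 2 to $\sum_jZ_j$, keeping the terms from different $j$ separate. Together with Eqs. (14) and (18), this gives

$$
\sum_j\|[Z_j,\tilde O]\|\le C(\ell+\lambda t)\|O\| .
$$

Only the product $Ht$ matters. We may therefore rescale $H$ so that $\lambda/\gamma\le e^{-\mathcal L}$ and $t$ is the smallest admissible multiple of $T$. Take $k$ and $\Lambda$ as in Sec. IV C, rounding $\tau$ up to a multiple of $\delta$. Then $n_p=t/\delta\le C\lambda t\,e^{\mathcal L}$, and the total error is at most

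$$
C\|O\|\,(\ell+\lambda t)\,\big[\lambda t\,e^{-c\mathcal L^2}+n_p\epsilon_p\big].
$$

Choose $\mathcal L=C'\sqrt{\ln(\ell\lambda t/\epsilon)}$ and $t_p=C''\mathcal L^4$, with $C'$ and $C''$ large. The error is then below $\epsilon\|O\|$, and the condition on $n_p$ holds. The carrier pulses have bounded rotation angles, so $t_{\rm lab}\le Cn_pt_p$. This proves Theorem 2. ∎

## VI. Experimental considerations

### A. Experimental sequence

A run starts from any level configuration with all $\nu_i\in\{0,1\}$, which is a product state. After a number of cycles, a measurement of the levels gives all electric fields and charges, and reveals any violation of the Gauss law. The parameters $J$, $m$ and $g$ may change between cycles without affecting the proofs. The mass sweeps proposed in Ref. [1] for false-vacuum decay are therefore covered.

For $S=1/2$, the force is the usual $\sigma^z$ force. For larger $S$, the light shift must take one value on even levels and another on odd levels. One option is to alternate the levels between two electronic manifolds, using light-shift forces of the kind demonstrated for qudits in Ref. [20]. A level-independent part of the force couples only to the center-of-mass mode. It adds a uniform field that can be absorbed into the drive.

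### B. Error sources

The individual couplings need no calibration, but the reversal does. Suppose the backward legs realize the couplings $-V_{ij}+V^{\rm err}_{ij}$. The argument following Eq. (21) then adds

$$
C\|O\|\,t\,(\ell+\lambda t)\max_i\sum_j|V^{\rm err}_{ij}|
$$

to the error. The two force beams must thus have matched intensity profiles, and their amplitudes and frequencies must satisfy the conditions of Sec. III A.

Theorem 2 assumes a harmonic crystal and a force linear in the displacement. It does not include corrections to the Lamb–Dicke approximation, heating or photon scattering. Its uniformity in $N$ requires a fixed spacing and a fixed $\omega_z$, as in a microtrap array. Condition A excludes the slowly decaying couplings, $\alpha\approx1$, used in many experiments.

The constants are not optimized, and we report no numerical tests. At modest accuracy the scheme is slower than that of Ref. [1]. For dipolar couplings with $V=2\pi\times1\,$kHz, the choice $\Lambda=10$ keeps the filter error below 1%, but the driven part of a sweep lasts about 5 ms. Also, an ideal static penalty confines gauge violations for exponentially long times [7], which is longer than Eq. (13) guarantees. That result concerns a renormalized Hamiltonian, whereas Eq. (13) compares with the model (1) itself.

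## VII. Conclusion and outlook

The dipolar tails that limit the scheme of Ref. [1] do not limit the accuracy of a globally driven ion chain. They only have to leave a gap between the frequencies of allowed and forbidden transitions. A flat filter and a radial–axial echo then produce the lattice Schwinger model at any link spin. The local error is independent of the chain length, and the overhead grows more slowly than any power of the inverse accuracy, even with thermal phonons.

Two questions remain open. One is whether the overhead can be made polylogarithmic with global controls alone. The other concerns planar crystals, where the dipolar tails close the gap in Eq. (7) and an additional selection mechanism would be needed.
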